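\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dc}{\mathbf{P}^{\emptyset,\emptyset}}
\newcommand{\Ber}{\mathbb{P}}
\newcommand{\cc}{\leftrightarrow}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Shortcut to the End of the Double Random Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double random current is a random graph whose connection probabilities are squares of Ising correlations. Hansen and Klausen recently showed that its infinite cluster has a single end on every transitive, amenable, one-ended graph, settling a question of Duminil-Copin. We give a short and direct proof of their theorem. Independence of the two currents forces every odd edge onto a finite cycle. This makes the double current deletion tolerant, and one-endedness then follows as it does for Bernoulli percolation. The only results we quote are Griffiths' inequality and the Burton--Keane uniqueness theorem.
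\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the Ising model is read off from the geometry of its graphical representations, and one of the most basic features of an infinite cluster is its number of ends. For the random-cluster representation on a transitive amenable graph, this number is easy to find. Closing finitely many edges has a finite cost, so a cluster with two ends could be cut into two infinite clusters, and uniqueness forbids that. Random currents obey parity constraints, which stand in the way of closing edges. The point of this paper is that, for the double current, the easy argument can nevertheless be made to work.

Throughout, $\G=(V,E)$ is an infinite, connected, locally finite graph, and $x\in(0,1)$ is fixed. We identify subgraphs and percolation configurations with their sets of edges. A set of edges is \emph{even} if all its degrees are even, and $\Omega_\emptyset(\omega)$ is the collection of even subsets of $\omega$. It is a group under the symmetric difference $\sd$. The loop O(1) model on a finite subgraph $G$ is given by
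\[
\ell_G[\eta]=\frac{x^{|\eta|}}{Z_G}\quad\text{for }\eta\in\Omega_\emptyset(G),
\qquad Z_G=\sum_{\eta\in\Omega_\emptyset(G)}x^{|\eta|}.
\]
It has a weak limit $\ell_\G$ as $G\nearrow\G$; we recall why in Section~\ref{sec:prelim}.

Write $\Ber_{G,p}$ for Bernoulli percolation on $G$ with parameter $p$, and $\nu_1\cup\nu_2$ for the law of the union of independent samples of $\nu_1$ and $\nu_2$. For $G$ finite or $G=\G$, the (traced) \emph{double random current} is
\[
\dc_G=\ell_G\cup\ell_G\cup\Ber_{G,x^2}.
\]
A measure \emph{percolates} if it has an infinite cluster with positive probability. An infinite cluster has \emph{one end} if removing any finite set of vertices from it leaves exactly one infinite component. We give a new proof of the following result.

\begin{theorem}[Hansen--Klausen {\cite[Theorem 1.1]{HK}}]\label{thm:main}
Suppose that $\G$ is transitive and amenable and that $\dc_\G$ percolates. Then $\dc_\G$-almost surely there is exactly one infinite cluster, and this cluster has one end.
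\end{theorem}

The statement in \cite{HK} also assumes that $\G$ is one-ended. We will have no use for that assumption.

Duminil-Copin's question \cite[Question 8]{DC} concerns the mixed current $\mathbf P^{\emptyset,+}_\G=\ell_\G\cup\ell^+_\G\cup\Ber_{\G,x^2}$, where $\ell_\G^+$ is the limit of loop O(1) models with wired boundary. Raoufi \cite{Raoufi} proved that the free and wired FK-Ising measures agree on transitive amenable graphs, and this gives $\ell^+_\G=\ell_\G$ \cite[Proposition A.1]{HKmix}. So, just as in \cite{HK}, the answer is a consequence of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:mixed}
Theorem~\ref{thm:main} also holds with $\mathbf P^{\emptyset,+}_\G$ in place of $\dc_\G$.
\end{corollary}

\subsection{Prior work. Ends and bridges of the double current}

Aizenman, Duminil-Copin and Sidoravicius \cite{ADS} constructed random currents in infinite volume, and proved ergodicity and uniqueness of the infinite cluster. Raoufi \cite[Lemma 1]{Raoufi} showed that a gap between the free and plus energies would produce, in the mixed current, an odd bridge between two infinite pieces. On $\Z^d$ with $d\ge3$ and below the critical temperature, Gunaratnam, Panagiotis, Panis and Severo \cite{GPPS} have proved the much stronger property of local uniqueness. They start from supercritical sharpness of the FK-Ising model on $\Z^d$.

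To our knowledge, the only earlier proof of Theorem~\ref{thm:main} in its full generality is that of \cite{HK}. It uses the fact that an infinite cluster has at most two ends, assumes that there are two, and studies the parity of the flow from one end to the other. A rewiring in nested annuli shows that the two loop configurations cannot both have even flow. Symmetry and ergodicity then make both flows odd, where ergodicity is derived from the random-cluster model and the classification of Gibbs measures for uniform even subgraphs. Finally, a count in finite volume bounds the probability of odd flow by $1/2$.

The proof below works with one edge at a time. It needs no a priori bound on the number of ends, and no flows, annuli, Gibbs measures or random-cluster model. What replaces them is Lemma~\ref{lem:cycle}, which is the new step.

The other steps have clear precedents. Playing a local surgery against uniqueness is the idea of \cite[Lemmas 2.5--2.7]{HK}, and odd bridges were singled out in \cite{Raoufi}. Formula \eqref{eq:lis}, which we rederive, is due to Lis \cite[Theorem 3.2]{Lis}. Lemma~\ref{lem:hit} is a standard mixing argument for free measures; compare \cite[Theorem 2.3]{ADS}. Joining infinite clusters by showing that each meets a unique infinite cluster of another percolation is familiar from the work of H\"aggstr\"om and Peres \cite{HP}.

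\subsection{Proof idea}

Call an edge \emph{odd} if it lies in exactly one of the two loop configurations $\eta^1,\eta^2$. An edge that is not odd can be deleted from the double current at a finite cost. So can an odd edge on a finite open cycle, after flipping the parities along that cycle. The only possible obstruction is therefore an odd bridge, say $e\in\eta^1\setminus\eta^2$.

By parity, $\eta^1$ runs to infinity on both sides of such a bridge, so the loop model percolates. But then the infinite clusters of the independent copy $\eta^2$ hit both sides. By Burton--Keane, the Bernoulli edges join all these clusters into one, and this gives a way around $e$. Hence there are no odd bridges.

\section{Proof of the main result}

\subsection{Preliminaries}\label{sec:prelim}

From now on, $\G$ is transitive and amenable. For $G$ finite or $G=\G$, let
\[
(\eta^1,\eta^2,\delta)\sim\mu_G:=\ell_G\otimes\ell_G\otimes\Ber_{G,x^2},
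\qquad \nn=\eta^1\cup\eta^2\cup\delta,
\qquad \zeta=\eta^1\sd\eta^2 .
\]
Thus $\nn\sim\dc_G$, and $\zeta$ is the set of odd edges. We abbreviate $\omega\setminus\{e\}$ to $\omega\setminus e$. For $S\subseteq V$, we write $S\cc\infty$ if $S$ meets an infinite cluster.

We quote two classical results. The first is uniqueness of the infinite cluster for invariant, insertion-tolerant percolation \cite{BK,GKN} (see also \cite[Chapter 7]{LP}), on which \cite{ADS,Raoufi,HK} rely as well. We need the following case.

\begin{theorem}[Burton--Keane]\label{thm:BK}
Let $\nu$ be an automorphism-invariant percolation measure on a transitive amenable graph $\G$, and let $p>0$. Then $\nu\cup\Ber_{\G,p}$ almost surely has at most one infinite cluster.
\end{theorem}

The second is Griffiths' inequality \cite{Griffiths}: the two-point function $\langle\sigma_u\sigma_v\rangle_G$ of the ferromagnetic Ising model on a finite graph, with free boundary and no field, does not decrease when edges are added to $G$.

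At $\tanh\beta=x$, the high-temperature expansion gives $Z_G/Z_{G\setminus e}=1+x\langle\sigma_u\sigma_v\rangle_{G\setminus e}$ for $e=uv\in G$. Removing the edges of a finite set $F$ one by one, we see that $Z_{G\setminus F}/Z_G$ is non-increasing in $G\supseteq F$. The event $\mathtt{Closed}_F$ that no edge of $F$ is open satisfies
\begin{equation}\label{eq:closed}
\ell_G[\mathtt{Closed}_F]=\frac{Z_{G\setminus F}}{Z_G},
\qquad
\dc_G[\mathtt{Closed}_F]=(1-x^2)^{|F|}\Big(\frac{Z_{G\setminus F}}{Z_G}\Big)^2,
\end{equation}
so both probabilities are non-increasing in $G\supseteq F$. By inclusion--exclusion, the indicators of these events span the local functions. Hence $\ell_G$ converges to the same limit $\ell_\G$ along every exhaustion. This limit is automorphism-invariant and supported on even sets, and $\mu_G\to\mu_\G$ weakly.

The same monotonicity gives our one preparatory lemma.

\begin{lemma}\label{lem:hit}
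Let $\nu$ stand for $\ell$ or $\dc$. If $\nu_\G$ percolates, then $\nu_\G[S\cc\infty]=1$ for every infinite set $S\subseteq V$.
\end{lemma}

\begin{proof}
Put $q_G(F)=\nu_G[\mathtt{Closed}_F]$, and let $\Lambda_r$ be the ball of radius $r$ around a fixed vertex $o$. Suppose that $F\subseteq\Lambda_r$ and that $F'$ is finite and disjoint from $\Lambda_r$. For finite $G\supseteq\Lambda_r\cup F'$, \eqref{eq:closed} gives $q_G(F\cup F')=q_{G\setminus F'}(F)\,q_G(F')$. By monotonicity, the first factor lies between $q_\G(F)$ and $q_{\Lambda_r}(F)$. Letting $G\nearrow\G$,
\begin{equation}\label{eq:sandwich}
q_\G(F)\,q_\G(F')\le q_\G(F\cup F')\le q_{\Lambda_r}(F)\,q_\G(F').
\end{equation}

Choose automorphisms $g_1,g_2,\dots$ taking $o$ to distinct vertices of $S$. The image under $g_k$ of a given finite set avoids $\Lambda_r$ once $k$ is large, and $q_{\Lambda_r}(F)\to q_\G(F)$ as $r\to\infty$. So \eqref{eq:sandwich} and invariance give
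\[
\lim_{k\to\infty}\nu_\G[A\cap g_kB]=\nu_\G[A]\,\nu_\G[B]
\]
whenever $A$ and $B$ are events of the form $\mathtt{Closed}_F$. This extends to local events by linearity. It then extends to all events by approximation, the error being uniform in $k$ by invariance.

Take $A=\{S\cc\infty\}^c$ and $B=\{o\cc\infty\}$. Then $A\cap g_kB=\emptyset$ for all $k$, while $\nu_\G[B]>0$ because $\nu_\G$ percolates and $\G$ is transitive. Hence $\nu_\G[A]=0$.
\end{proof}

\subsection{The main proof}

We first rule out odd bridges.

\begin{lemma}[Odd edges lie on cycles]\label{lem:cycle}
$\mu_\G$-almost surely, every edge of $\zeta$ lies on a finite cycle contained in $\nn$.
\end{lemma}

\begin{proof}
Fix an edge $e=uv$. Almost surely:
\begin{enumerate}
\item[(a)] every infinite cluster of $\eta^1\setminus e$ meets an infinite cluster of $\eta^2$;
\item[(b)] $\xi:=\eta^2\cup(\delta\setminus e)$ has at most one infinite cluster.
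\end{enumerate}
Indeed, (a) is vacuous if $\ell_\G$ does not percolate. If it does, condition on $\eta^1$ and apply Lemma~\ref{lem:hit} to the independent configuration $\eta^2$, with $S$ ranging over the countably many infinite clusters of $\eta^1\setminus e$. For (b), note that $\xi$ has the law of $\eta^2\cup\delta$ conditioned on the event $\{e\notin\delta\}$, which has positive probability, and apply Theorem~\ref{thm:BK} with $\nu=\ell_\G$.

Suppose now that $e\in\eta^1\setminus\eta^2$. We claim that $u$ and $v$ are connected in $\nn\setminus e$. They are the only vertices of odd degree in $\eta^1\setminus e$, and a finite cluster contains an even number of such vertices. So either they are already connected in $\eta^1\setminus e$, or both lie in infinite clusters of $\eta^1\setminus e$. In the second case, (a) and (b) show that these two clusters meet one and the same cluster of $\xi$. As $e\notin\eta^2$, we have $\xi\subseteq\nn\setminus e$, and the claim follows.

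A path from $u$ to $v$ in $\nn\setminus e$ forms a cycle with $e$. The case $e\in\eta^2\setminus\eta^1$ is symmetric, and there are countably many edges.
\end{proof}

Next, we bound the cost of flipping the parities along an even set $\gamma$ and then deleting an edge which is not odd. The choice $\gamma=\emptyset$ is allowed. Set $\lambda=x^2/(1-x^2)$.

\begin{lemma}[Deleting an edge]\label{lem:delete}
For every edge $e$, every finite even set $\gamma\subseteq E$ and every event $A$,
\begin{equation}\label{eq:delete}
\mu_\G\big[\nn\setminus e\in A,\ \gamma\subseteq\nn,\ e\notin\zeta\sd\gamma\big]
\le(1+2\lambda)\,x^{-|\gamma|}\,\mu_\G[\nn\in A].
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove \eqref{eq:delete} for $\mu_G$ with $G\supseteq\gamma\cup\{e\}$ finite. Weak convergence then gives it for $\mu_\G$ and local $A$. Since both sides are finite measures in $A$, the monotone class theorem gives it for all $A$.

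Let $\omega\subseteq G$ and $\alpha_1,\alpha_2\in\Omega_\emptyset(\omega)$. Given $(\eta^1,\eta^2)=(\alpha_1,\alpha_2)$, we have $\nn=\omega$ exactly when $\delta$ is open on $\omega\setminus(\alpha_1\cup\alpha_2)$ and closed outside $\omega$. So, with $c=Z_G^{-2}(1-x^2)^{|G|}$,
\[
\mu_G[\eta^1=\alpha_1,\ \eta^2=\alpha_2,\ \nn=\omega]
=c\,x^{|\alpha_1|+|\alpha_2|-2|\alpha_1\cup\alpha_2|}\,\lambda^{|\omega|}
=c\,x^{-|\alpha_1\sd\alpha_2|}\,\lambda^{|\omega|}.
\]
Each $z\in\Omega_\emptyset(\omega)$ equals $\alpha_1\sd\alpha_2$ for exactly $|\Omega_\emptyset(\omega)|$ pairs. Therefore
\begin{equation}\label{eq:lis}
w(z,\omega):=\mu_G[\zeta=z,\ \nn=\omega]=c\,|\Omega_\emptyset(\omega)|\,x^{-|z|}\,\lambda^{|\omega|}
\qquad\text{for } z\in\Omega_\emptyset(\omega).
\end{equation}

Map each pair $(z,\omega)$ contributing to the left side of \eqref{eq:delete} to
\[
(z',\omega')=(z\sd\gamma,\ \omega\setminus e).
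\]
The three conditions on that side ensure that $\omega'\in A$ and $z'\in\Omega_\emptyset(\omega')$. The only possible preimages of $(z',\omega')$ are $(z'\sd\gamma,\omega')$ and $(z'\sd\gamma,\omega'\cup\{e\})$. Now $|z'\sd\gamma|\le|z'|+|\gamma|$, and $\Omega_\emptyset(\omega')$ has index at most $2$ in $\Omega_\emptyset(\omega'\cup\{e\})$. By \eqref{eq:lis}, the two preimages thus have probabilities at most $x^{-|\gamma|}w(z',\omega')$ and $2\lambda x^{-|\gamma|}w(z',\omega')$, respectively. Summing over $(z',\omega')$ proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an edge $e$. Almost surely, there is a finite even set $\gamma\subseteq\nn$ with $e\notin\zeta\sd\gamma$: take $\gamma=\emptyset$ if $e\notin\zeta$, and the cycle from Lemma~\ref{lem:cycle} otherwise. Summing \eqref{eq:delete} over the countably many $\gamma$ shows that if $A$ is a $\dc_\G$-null event, then so is $\{\omega:\omega\setminus e\in A\}$. By induction, the double current is deletion tolerant:
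\begin{equation}\label{eq:tolerance}
\mu_\G[\nn\in A]=0\quad\Longrightarrow\quad\mu_\G[\nn\setminus F\in A]=0\quad\text{for every finite }F\subseteq E.
\end{equation}
By Theorem~\ref{thm:BK} with $\nu=\ell_\G\cup\ell_\G$, this applies to the event that there are two or more infinite clusters. So, almost surely, $\nn\setminus F$ has at most one infinite cluster for all finite $F$ simultaneously.

By Lemma~\ref{lem:hit} with $S=V$, there is almost surely an infinite cluster $\mathcal C$, and the case $F=\emptyset$ shows that it is unique. Let $W\subseteq V$ be finite, and let $F$ be the set of edges touching $W$. Since $\mathcal C$ is connected and locally finite, $\mathcal C\setminus W$ has an infinite component. Its components are clusters of $\nn\setminus F$, so only one of them is infinite. Thus $\mathcal C$ has one end.
\end{proof}

\begin{remark}[The role of amenability]\label{rem:amenability}
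Amenability was used only through Theorem~\ref{thm:BK}, and (b) is not needed when $\ell_\G$ does not percolate. Hence \eqref{eq:tolerance} holds on any transitive graph for which either $\ell_\G$ does not percolate or $\ell_\G\cup\Ber_{\G,x^2}$ almost surely has at most one infinite cluster.
\end{remark}

\section{Open problems}

Like the argument of \cite{HK}, ours reaches Corollary~\ref{cor:mixed} only through Raoufi's theorem. Step (a) of Lemma~\ref{lem:cycle} needs the second loop configuration to percolate whenever the first one does, which is automatic when they have the same law. This suggests a way towards treating the mixed current directly.

\begin{question}
Let $\G$ be transitive and amenable. Is there a short proof, not relying on \cite{Raoufi}, that $\ell_\G$ percolates if and only if $\ell^+_\G$ does?
\end{question}

One-endedness of the single current $\ell_\G\cup\Ber_{\G,1-\sqrt{1-x^2}}$ is asked about in \cite[Question 3.1]{HK}. It would follow from deletion tolerance as above, but there is no second copy to provide a way around a bridge.

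\begin{question}
Is the single current deletion tolerant on every transitive amenable graph? Is the double current deletion tolerant on every transitive graph, beyond the cases in Remark~\ref{rem:amenability}?
\end{question}

\end{document}
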